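\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\abs}[1]{\left|#1\right|}

\numberwithin{equation}{section}

\begin{document}

\title{Almost finiteness of group extensions via the Bernoulli shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Naryshkin's theorem that, for free actions of amenable groups on compact metrizable spaces, almost finiteness passes from an infinite normal subgroup $H$ to the whole group $G$. The required castle is the preimage of a Rokhlin castle in a Bernoulli shift, under a map built by greedy colouring. The proof needs no type semigroup, no comparison on multisets and no comparison for $G$. It also avoids the theorem of Kerr and Szab\'o that comparison and the small boundary property imply almost finiteness, and recovers that theorem as the case $H=G$.
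\end{abstract}

\maketitle

\section{Introduction}

By the Rokhlin lemma of Ornstein and Weiss \cite{OrnWei87}, a free measure-preserving action of an amenable group can be covered, up to a set of small measure, by finitely many disjoint towers with F{\o}lner shapes. Almost finiteness is a topological form of this statement. On a zero-dimensional space, where it was defined by Matui \cite{Mat12}, it asks for clopen towers that leave nothing uncovered. Kerr's version for general spaces \cite{Ker20} asks for open towers whose complement can be moved, piece by piece, into a small proportion of the levels (see Definition \ref{AFdef}). Much of the interest in the property comes from C$^*$-algebras, since for free minimal actions of infinite groups it makes the crossed product $\mathcal Z$-stable \cite{Ker20} and hence classifiable.

Free actions on finite-dimensional spaces were shown to be almost finite first for groups of locally subexponential growth \cite{DowZha23, KerSza20}, later for elementary amenable groups \cite{KerNar21}, and recently, by Glasner and Liu, for all countably infinite amenable groups \cite{GlaLiu26}. The last result holds more generally under the topological small boundary property. This note is about the following theorem of Naryshkin, which makes no assumption of that kind.

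\begin{theoremi}[{\cite[Theorem A]{Nar23}}]
\label{MainThm}
Let a countable discrete amenable group $G$ act freely on a compact metrizable space $X$. If $G$ has an infinite normal subgroup $H$ whose action on $X$ is almost finite, then the action of $G$ is almost finite.
\end{theoremi}

The proof in \cite{Nar23}, which was generalized along the same lines in \cite{NarPet24}, has three stages. Comparison for $H$ is first upgraded to comparison on multisets. A F{\o}lner averaging and rounding argument in the type semigroup then gives comparison for $G$. Finally, the towers are supplied by the theorem of Kerr and Szab\'o \cite{KerSza20} that comparison and the small boundary property imply almost finiteness. That theorem rests in turn on a uniform version of the Ornstein--Weiss recursion and on a theory of measure-isomorphic zero-dimensional extensions.

We dispense with all three stages. If towers for $G$ leave a remainder that is small for every \emph{$H$-invariant} measure, then ordinary comparison for $H$ moves the remainder into the levels. Such towers can be copied from a single measure-preserving system, the Bernoulli shift $\Omega=\{1,\dots,n\}^G$ with its uniform product measure $\beta$, by means of the following statement. Its proof is short and starts from the definitions.

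\begin{theoremi}
\label{CodingThm}
Let a countable discrete group $G$ act freely on a compact metrizable space $X$, and let $H\lhd G$ be an infinite normal subgroup whose action has the small boundary property. Let $n\ge2$, let $\cC$ be a finite family of clopen subsets of $\Omega$, and let $\eta>0$. Then there is a $G$-equivariant Borel map $\Phi\colon X\to\Omega$ such that, for every $H$-invariant probability measure $\nu$ on $X$,
\begin{enumerate}[label=(\roman*)]
\item the preimage of every clopen set has $\nu$-null boundary,
\item $\abs{\nu(\Phi^{-1}(C))-\beta(C)}<\eta$ for every $C\in\cC$.
\end{enumerate}
\end{theoremi}

To deduce Theorem \ref{MainThm} we quote two facts. The first, also used in \cite{Nar23}, is that the almost finite action of $H$ has the small boundary property and comparison. The second is the classical Rokhlin lemma, for the Bernoulli shift only. Remark \ref{direct-remark} proves this special case directly, so the argument can be read without any quasitiling theory.

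Several of the ideas have earlier sources. Normality enters, as in \cite{Nar23}, through the action of $G$ on the $H$-invariant measures, and the use of $H$ to divide sets into nearly equal parts is also taken from there. Such divisibility underlies uniform property $\Gamma$ as well (see \cite[Section 9]{KerSza20} and \cite{EllNiu24}). Theorem \ref{CodingThm} is a uniform version of the theorem of Ab\'ert and Weiss \cite{AbeWei13} that free measure-preserving actions weakly contain Bernoulli shifts, of which Bernshteyn \cite{Ber20} gave pointwise versions using the Lov\'asz local lemma. Imitating a random colouring one independent set at a time is a standard derandomization device (see, for example, \cite{Ber23}).

\section{Preliminaries}

Let a countable group $G$ act on a compact metrizable space $X$, on which we fix a metric $d$. We write $M_G(X)$ for the weak$^*$ compact set of invariant Borel probability measures, and $[n]$ for $\{1,\dots,n\}$.

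\begin{definition}
For $A\subset X$ and an open set $B\subset X$, write $A\precsim_G B$ if each compact subset of $A$ can be covered by finitely many open sets $U_j$ that have pairwise disjoint translates $g_jU_j\subset B$, where $g_j\in G$. The action has \emph{comparison} if $A\precsim_G B$ for all open sets $A,B$ satisfying $\mu(A)<\mu(B)$ for every $\mu\in M_G(X)$. It has the \emph{small boundary property} if the open sets whose boundary is null for every $\mu\in M_G(X)$ form a base of the topology.
\end{definition}

A \emph{castle} is a finite family of \emph{towers} $(S_i,V_i)$, with finite \emph{shapes} $S_i\subset G$ and \emph{bases} $V_i\subset X$, such that all the \emph{levels} $sV_i$, $s\in S_i$, are pairwise disjoint. Its \emph{remainder} is $X\setminus\bigsqcup_i S_iV_i$. A finite set $S\subset G$ is \emph{$(K,\eps)$-invariant} if $\abs{S\Delta KS}<\eps\abs S$.

\begin{definition}[{\cite[Definition 8.2]{Ker20}}]
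\label{AFdef}
The action is \emph{almost finite} if for every nonempty finite $K\subset G$ and every $\eps>0$ there is a castle $\{(S_i,V_i)\}_i$ such that
\begin{enumerate}[label=(\arabic*)]
\item the shapes are $(K,\eps)$-invariant,
\item the levels are open and have diameter less than $\eps$,
\item the remainder $R$ satisfies $R\precsim_G\bigsqcup_i S_i'V_i$ for some sets $S_i'\subset S_i$ with $\abs{S_i'}<\eps\abs{S_i}$.
\end{enumerate}
\end{definition}

The next result will be applied to the subgroup $H$. Its converse will not be used.

\begin{theorem}[{\cite[Theorem A, (i)$\Rightarrow$(ii)]{KerSza20}}]
\label{KS}
A free almost finite action of a countably infinite amenable group on a compact metrizable space has the small boundary property and comparison.
\end{theorem}

The group $G$ acts on $\Omega=[n]^G$ by $(g\omega)(t)=\omega(tg)$, preserving $\beta$. We need the Rokhlin lemma in the following form.

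\begin{lemma}[Ornstein--Weiss]
\label{Rokhlin}
Let $G$ be countably infinite and amenable, let $K\subset G$ be finite and nonempty, and let $\eps>0$. For some $n\ge2$ there is a castle in $\Omega$ with clopen bases, $(K,\eps)$-invariant shapes and remainder of $\beta$-measure less than $\eps$.
\end{lemma}

\begin{proof}
For any $n\ge 2$ the shift is essentially free, so the Rokhlin lemma \cite{OrnWei87} (see also \cite[Chapter 4]{KerLi16}) gives such a castle $\{(S_i,W_i)\}_i$ with Borel bases. Approximate the bases in measure by clopen sets. The set $O$ of points that now lie in two levels is clopen and has arbitrarily small measure, so it suffices to remove $S_i^{-1}O$ from the $i$th base.
\end{proof}

\section{Main results}

Throughout this section $G$, $H$ and $X$ are as in Theorem \ref{CodingThm}, and $M=M_H(X)$. Let $\cA$ be the algebra of Borel sets whose boundary is null for every $\nu\in M$. By a \emph{colouring} we mean a map from $X$ to a finite set whose fibres lie in $\cA$.

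Since $H$ is normal, $g_*\nu=\nu(g^{-1}\,\cdot\,)$ belongs to $M$ whenever $\nu\in M$ and $g\in G$. In particular, $\cA$ is $G$-invariant. By the small boundary property, $X$ has finite partitions $\cP\subset\cA$ of arbitrarily small mesh. By freeness and compactness, $\min_x d(x,gx)>0$ for $g\neq e$. So for any finite $L\subset G$ we can choose $\cP$ to be \emph{$L$-separated}, meaning that $gP\cap P=\emptyset$ for all $P\in\cP$ and $g\in L\setminus\{e\}$.

We first find a colouring that is nearly independent of finitely many given sets.

\begin{lemma}
\label{split}
Let $\cE\subset\cA$ and $D\subset G$ be finite, and let $\delta>0$. There is a colouring $\xi\colon X\to[n]$ such that
\[
\abs{\nu\{x\in E:\xi(gx)=a\}-\tfrac1n\nu(E)}<\delta
\]
for all $E\in\cE$, $g\in D$, $a\in[n]$ and $\nu\in M$.
\end{lemma}

\begin{proof}
The inequality for $(E,g,\nu)$ is the same as the one for $(gE,e,g_*\nu)$, so after enlarging $\cE$ we may assume that $D=\{e\}$. We may also colour each atom of the finite algebra generated by $\cE$ separately, dividing $\delta$ by the number of atoms. It is therefore enough to partition one set $E\in\cA$ into $E_1,\dots,E_n\in\cA$ with $\abs{\nu(E_a)-\nu(E)/n}<\delta$ for all $a$ and $\nu$.

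Take a finite set $T\subset H$ with $\abs T>n/\delta$ and a $T^{-1}T$-separated partition $\cP$. Start with $R=E$ and with every $E_a$ empty. Go once through all tuples $(P,t_1,\dots,t_n)$ with $P\in\cP$ and distinct $t_1,\dots,t_n\in T$. At each step put
\[
W=\{x\in P: t_1x,\dots,t_nx\in R\}
\]
and move $t_aW$ from $R$ to $E_a$ for every $a\in[n]$. The sets $t_aW$ are pairwise disjoint, lie in $\cA$ and have equal measure for each $\nu\in M$. Hence $\nu(E_1)=\dots=\nu(E_n)$ at all times.

At the end, every $x\in X$ satisfies $tx\in R$ for fewer than $n$ elements $t\in T$, since otherwise $n$ of these points would have been removed at the corresponding step. Integrating over $x$ gives $\abs T\nu(R)\le n$, so $\nu(R)<\delta$. Now add $R$ to $E_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CodingThm}]
Choose a nonempty finite set $D\subset G$ such that the members of $\cC$ depend only on the coordinates in $D$, and put $m=\abs D$. A $DD^{-1}$-separated partition gives a colouring $p\colon X\to[r]$ such that $g\mapsto p(gx)$ is injective on $D$ for every $x$. Fix $\delta>0$ with $(nr)^m m\delta<\eta$.

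Choose colourings $\xi_1,\dots,\xi_r\colon X\to[n]$ one after another. To get $\xi_i$, apply Lemma \ref{split} to $D$, $\delta$ and the finite algebra $\cE_i\subset\cA$ generated by the maps
\[
x\mapsto p(gx)\quad\text{and}\quad x\mapsto\xi_j(gx)\qquad(g\in D,\ j<i).
\]
Define
\[
\xi(x)=\xi_{p(x)}(x)\qquad\text{and}\qquad\Phi(x)=(\xi(gx))_{g\in G}.
\]
Then $\Phi$ is equivariant, and (i) holds because $\xi$ is a colouring and $\cA$ is a $G$-invariant algebra.

To prove (ii), fix $\nu\in M$ and a cylinder $Z=\{\omega:\omega|_D=w\}$. Partition $X$ into at most $r^m$ sets according to the value of $(p(gx))_{g\in D}$, and let $E$ be one of them. List $D$ as $g_1,\dots,g_m$ so that the values $i_k=p(g_kx)$, $x\in E$, satisfy $i_1<\dots<i_m$. Put $E_0=E$ and
\[
E_k=\{x\in E_{k-1}:\xi_{i_k}(g_kx)=w(g_k)\}\qquad(k=1,\dots,m).
\]
Then $E_m=E\cap\Phi^{-1}(Z)$. Since the indices increase, $E_{k-1}$ belongs to $\cE_{i_k}$, and so $\abs{\nu(E_k)-\nu(E_{k-1})/n}<\delta$. It follows that
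\[
\abs{\nu(E\cap\Phi^{-1}(Z))-n^{-m}\nu(E)}<m\delta.
\]
As $\beta(Z)=n^{-m}$, summing over the sets $E$ and over the at most $n^m$ cylinders that make up a given $C\in\cC$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Theorem \ref{KS}, the action of $H$ has the small boundary property and comparison. Fix a nonempty finite $K\subset G$ and $0<\eps<1$, and take a finite set $K'\supset K$ with $\abs{K'}>4/\eps$. Lemma \ref{Rokhlin}, applied to $K'$ and $\eps/4$, gives a clopen castle $\{(S_i,W_i)\}_i$ in $\Omega$, with remainder $Q$. Its shapes satisfy
\[
\abs{S_i\Delta KS_i}\le2\abs{KS_i\setminus S_i}<\eps\abs{S_i}
\qquad\text{and}\qquad
\abs{S_i}>\tfrac12\abs{K'S_i}>2/\eps.
\]
By the second estimate there are sets $S_i'\subset S_i$ with $\frac\eps2\abs{S_i}\le\abs{S_i'}<\eps\abs{S_i}$. For $C=\bigsqcup_iS_i'W_i$ we then have
\[
\beta(Q)<\tfrac\eps4<\tfrac\eps2(1-\beta(Q))\le\beta(C).
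\]
Theorem \ref{CodingThm}, with $\cC=\{Q,C\}$ and a small enough $\eta$, gives a map $\Phi$ such that
\[
\nu(\Phi^{-1}(Q))<\tfrac\eps4<\nu(\Phi^{-1}(C))\qquad\text{for all }\nu\in M.
\]

Take a finite partition $\cP\subset\cA$ so fine that $sP$ has diameter less than $\eps$ for all $P\in\cP$ and $s\in\bigcup_iS_i$. Let $V_{i,P}$ be the interior of $P\cap\Phi^{-1}(W_i)$. Since $\Phi$ is equivariant, $\{(S_i,V_{i,P})\}_{i,P}$ is a castle, and it satisfies (1) and (2) of Definition \ref{AFdef}. Let $R$ be its remainder and let $B=\bigsqcup_{i,P}S_i'V_{i,P}$. Each level $sV_{i,P}$ is the interior of the set $sP\cap\Phi^{-1}(sW_i)\in\cA$, and so has the same measure as that set for every $\nu\in M$. Therefore
\[
\nu(R)<\tfrac\eps4<\nu(B)\qquad\text{for all }\nu\in M.
\]

The set $R$ is closed. Let $R_j$ be its closed $1/j$-neighbourhood. The compact sets $\{\nu\in M:\nu(R_j)\ge\eps/4\}$ decrease and have empty intersection, so one of them is empty. Thus $R$ lies in an open set $U$ with $\nu(U)<\nu(B)$ for all $\nu\in M$. Comparison for $H$ gives $R\precsim_H B$, which implies (3).
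\end{proof}

We end with two remarks, neither of which is needed above.

\begin{remark}
Almost finiteness of $H\curvearrowright X$ was used only through the small boundary property and comparison. Taking $H=G$, we therefore obtain a new proof of the converse of Theorem \ref{KS}, which is the implication (ii)$\Rightarrow$(i) of \cite[Theorem A]{KerSza20}.
\end{remark}

\begin{remark}
\label{direct-remark}
Lemma \ref{Rokhlin} has a direct proof, in which points are grouped according to the smallest label that they see in a F{\o}lner set. This is the min-hash trick, which Elek and Tim\'ar use for Borel graphs in \cite[Section 2]{EleTim24}.

Let $F\subset G$ be a nonempty finite set with a linear order, and let $c(\omega)\in F$ be the first place where $\omega|_F$ attains its minimum. For nonempty $S\subset F^{-1}$ define the clopen set
\[
W_S=\bigl\{\omega\in\Omega:\{s\in F^{-1}:c(s\omega)=s^{-1}\}=S\bigr\}.
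\]
Every $\omega$ lies in $sW_S$ for exactly one pair $(S,s)$ with $s\in S$: we must take $s=c(\omega)^{-1}$, and then $S$ is determined by $s^{-1}\omega$. So the towers $(S,W_S)$ partition $\Omega$. For this pair and $k\in K$, we have $ks\in S$ if and only if $c(k\omega)k=c(\omega)$. Since $c(k\omega)k$ is a place where $\omega|_{Fk}$ attains its minimum, this equality holds whenever $\omega|_{F\cup Fk}$ is injective and attains its minimum in $F\cap Fk$. Hence
\[
\sum_S\abs{kS\setminus S}\beta(W_S)=\beta\{\omega:c(k\omega)k\ne c(\omega)\}\le\frac{\abs{F\Delta Fk}}{\abs F}+\frac{2\abs F^2}{n}.
\]
Choose first $F$ and then $n$ so that the right-hand side is less than $\eps^2/(2\abs K)$ for all $k\in K$. A shape $S$ that is not $(K,\eps)$-invariant satisfies $\eps\abs S\le2\sum_{k\in K}\abs{kS\setminus S}$. The towers with such shapes thus have total measure less than $\eps$, and we discard them.
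\end{remark}

\end{document}
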